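\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The recursive formula for Welschinger invariants]{A short proof of the recursive formula for Welschinger invariants of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arroyo, Brugall\'e and L\'opez de Medrano found a recursion of Caporaso--Harris type for the Welschinger invariants of the projective plane, valid for any number of pairs of conjugate points. We give a short proof of it. Folded along its involution, a real marked floor diagram becomes an ordered tree, and the recursion is the first order part of an equation which holds for all ordered trees. The proof also restores a power of $2$ missing from the last term of the original statement.
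\end{abstract}

\maketitle

\section{Introduction}

\textit{Welschinger invariants} \cite{We} are signed counts of real rational curves through a real configuration of points. For the projective plane, the correspondence theorems of Mikhalkin \cite{Mi} and Shustin \cite{Sh} turn them into counts of tropical curves. Brugall\'e and Mikhalkin \cite{BM} reduced these to counts of \textit{marked floor diagrams}.

Complex plane curves can be counted with the recursion of Caporaso and Harris \cite{CH}, reproved tropically by Gathmann and Markwig \cite{GM}. Itenberg, Kharlamov and Shustin \cite{IKS} found a real counterpart when all the points are real. Arroyo, Brugall\'e and L\'opez de Medrano \cite[Theorem 5.2]{ABL} then allowed pairs of conjugate points. Their proof divides the real marked floor diagrams into six families. Four of these are rebuilt from smaller diagrams by gluing procedures of ten or eleven steps, in which the labels are redistributed and the number of times each diagram is produced has to be determined.

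\vspace{1ex}
In this paper we prove their theorem without these procedures, by removing the real structure \textit{before} cutting anything. We fold a real diagram so that each pair of conjugate labels becomes a single vertex. The result is a tree on an ordered set, and the total multiplicity of the diagrams lying over it is a product of factors attached to its vertices (Lemma \ref{fold}). Whatever these factors are, deleting the first vertex gives a differential equation for the generating series of such trees (Lemma \ref{tree}). We expand this equation according to the number of components of the real part of the tree. Order $0$ is the Caporaso--Harris formula, and order $1$ is the formula of \cite{ABL}.

One deletion therefore replaces the six constructions, and the involution never has to be followed through a cut. In particular the most delicate term, where two conjugate floors are removed together, is produced by the chain rule. That term contains a factor $2^l$ which is implicit in the proof given in \cite{ABL} but is absent from the statement. We show that the formula fails without it. All references to \cite{ABL} are to the arXiv version.

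\vspace{1ex}
Several ingredients come from earlier work. Removing the lowest point condition is the idea of \cite{CH}, and it drives the proof in \cite{ABL} too. Recursions of this kind were rewritten as differential equations by Getzler \cite{Ge}, by Vakil \cite{Va} and, for real points, in \cite[Section 6.1]{IKS}; see also the operator formalisms of \cite{CP} and \cite{BG}. Fomin and Mikhalkin \cite{FM} view a marking as an order on a subdivided diagram, and use increasing trees to count curves with maximal tangency. Han and Sun \cite{HS} count the trees underlying floor diagrams with the exponential formula. Lemma \ref{tree} is a form of the classical tree expansion for Hamilton--Jacobi equations (see for instance \cite{BC}), and quotients by the conjugation are common in real tropical geometry (see for instance \cite[Section 2]{SS}). Our contribution is Lemma \ref{fold} and the derivation of the real formula as a first order term.

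Welschinger invariants can also be computed from Solomon's open WDVV equations (see \cite{HoS}), or from the recursion of Gathmann, Markwig and Schroeter for broccoli invariants \cite{GMS}. These are different relations among different numbers, and we know of no earlier proof of the formula of \cite{ABL} other than the original one.

\vspace{1ex}
Sections \ref{conv} to \ref{floor} recall the definitions. The formula is stated in section \ref{formula}, and section \ref{proof} contains its entire proof. Section \ref{remarks} discusses the term of order $0$ and the factor $2^l$.

\section{Convention}\label{conv}

\subsection{Notation}
Let $\NN^\infty$ be the set of finitely supported sequences $\alpha=((\alpha)_1,(\alpha)_2,\ldots)$ of nonnegative integers, with standard basis $e_1,e_2,\ldots$ and the componentwise order. We call $\alpha$ \textit{odd} if $(\alpha)_k=0$ for all even $k$. For variables $x_1,x_2,\ldots$ we write
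$$|\alpha|=\sum(\alpha)_k,\quad I\alpha=\sum k(\alpha)_k,\quad I^\alpha=\prod k^{(\alpha)_k},\quad \alpha!=\prod(\alpha)_k!,\quad x^\alpha=\prod x_k^{(\alpha)_k}.$$
For integers as well as for sequences, we put
$$\binom{a}{a_1,\ldots,a_l}=\frac{a!}{a_1!\cdots a_l!\,(a-\sum a_i)!}.$$
The coefficient of $z^j$ in a series $f$ is written $[z^j]f$.

\subsection{Graphs}
Graphs are finite and oriented. A \textit{source} is a vertex without incoming edges. If the edges have positive integer \textit{weights} $w(e)$, the \textit{divergence} of a vertex is its total incoming weight minus its total outgoing weight. Isomorphisms preserve orientations and weights.

In section \ref{proof} graphs also have \textit{legs}. These are incoming half-edges, and they are not counted as edges. We write $\chi$ for the number of vertices minus the number of edges. A connected graph has $\chi\le 1$, with equality exactly for trees. For a forest, $\chi$ is the number of components.

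\section{Complex and real enumerative problems}\label{enum}

\subsection{Relative Gromov--Witten invariants}
Let $L\subset\CC P^2$ be a line and let $d=I\alpha+I\beta\ge1$. The number $N^{\alpha,\beta}(d)$ counts the irreducible rational curves of degree $d$ through $2d-1+|\beta|$ generic points which, for each $k$, have contact of order $k$ with $L$ at $(\alpha)_k$ prescribed generic points and at $(\beta)_k$ other points.

\subsection{Welschinger invariants}
Take a generic real configuration of $3d-1$ points containing exactly $r$ conjugate pairs. Count each real rational curve of degree $d$ through it with the sign $(-1)^a$, where $a$ is its number of isolated real nodes. By \cite{We}, the total $W_2(d,r)$ depends only on $d$ and $r$.

\section{Floor diagrams}\label{floor}

The following notions are those of \cite[Section 4]{ABL}.

\begin{defi}
A floor diagram is a weighted oriented tree whose sources are univalent and whose other vertices, the floors, have divergence $1$. An edge is an end if it leaves a source, and is bounded otherwise. The degree of the diagram is the total weight of its ends, which is also its number of floors.
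\end{defi}

A \textit{type} is a nonzero quadruple $(\alpha,\beta,\gamma,\delta)$ of elements of $\NN^\infty$. Its degree is $d=I\alpha+I\beta+2I\gamma+2I\delta$.

\begin{defi}
A marking of type $(\alpha,\beta,\gamma,\delta)$ places the labels $1,\ldots,2d-1+|\alpha+\beta+2\gamma+2\delta|$ on a floor diagram of degree $d$, increasingly along oriented paths, so that:
\begin{itemize}
\item each floor and each bounded edge has one label;
\item for each end there is one label, either on the end, which is then called free, or on its source;
\item the first labels lie on the sources of $(\alpha)_1$ ends of weight $1$, then of $(\alpha)_2$ ends of weight $2$, and so on, and the next $2|\gamma|$ labels are placed likewise according to $2\gamma$;
\item there are $(\beta+2\delta)_k$ free ends of weight $k$.
\end{itemize}
\end{defi}

Marked floor diagrams are taken up to isomorphisms preserving the labels. The \textit{complex multiplicity} of a marked floor diagram $\D$ of type $(\alpha,\beta,0,0)$ is
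$$\mu^\CC(\D)=I^\beta\prod_{e\text{ bounded}}w(e)^2.$$

Given a type, let $r\ge0$ be such that
$$p=2d-1+|\beta+2\delta|-2r$$
is nonnegative. The floors and edges carry the last $p+2r$ labels. Group the last $2r$ labels into consecutive \textit{pairs}, and do the same with the $2|\gamma|$ labels following the first $|\alpha|$.

\begin{defi}\label{real}
A marked floor diagram $\D$ is $r$-real if it has an automorphism $\rho$ with the following properties:
\begin{itemize}
\item $\rho$ exchanges the two elements labelled by a pair, unless these are an edge and a vertex of that edge, and fixes all the other labelled elements;
\item $\rho$ moves exactly $2(\delta)_k$ free ends of weight $k$, for every $k$.
\end{itemize}
Such a $\rho$ is unique and satisfies $\rho^2=\mathrm{id}$. The elements it fixes are called real, and the others imaginary. If $\D$ is $r$-real, has $2f$ imaginary floors and has no real edge of even weight, we put
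$$\mu^\RR_r(\D)=(-1)^fI^{-\delta}\prod_e w(e),$$
where $e$ runs over the edges carrying one of the last $2r$ labels. In all other cases $\mu^\RR_r(\D)=0$.
\end{defi}

\begin{rem}
In \cite{ABL} the product is written over the edges which carry none of the earlier labels, and the parity condition is expressed through labels. In both places an end with a labelled source must be read as carrying that label, as is done in \cite[Sections 6.1.1 and 6.2.1]{ABL}. Definition \ref{real} makes this explicit.
\end{rem}

We denote by $C^{\alpha,\beta,\gamma,\delta}(d,r)$ the sum of $\mu^\RR_r(\D)$ over the marked floor diagrams of type $(\alpha,\beta,\gamma,\delta)$. It vanishes unless $\alpha$ and $\beta$ are odd. The link with geometry is the following.

\begin{thm}[Brugall\'e and Mikhalkin \cite{BM}; see \cite{FM} for the relative case]\label{corr}
The sum of $\mu^\CC(\D)$ over the marked floor diagrams of type $(\alpha,\beta,0,0)$ is $N^{\alpha,\beta}(d)$. Moreover
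$$W_2(d,r)=\sum_{0\le i\le d/2}C^{0,(d-2i)e_1,0,ie_1}(d,r).$$
\end{thm}

As in \cite{ABL}, this theorem enters the proof of the recursion only to identify a sum of complex multiplicities with $N^{\alpha,\beta}(d)$.

\section{Recursive formulas}\label{formula}

\subsection{Formula for plane Welschinger invariants}
The formula is a sum over two kinds of numerical data. A \textit{complex branch} is a triple $(k_i,\gamma_i,\delta_i)$ with $\delta_i\ge e_{k_i}$. We attach to it the numbers $d_i=I\gamma_i+I\delta_i$, $r_i=2d_i-1+|\delta_i|$ and
$$N_i=(-1)^{d_i}(\delta_i)_{k_i}\,k_i\,2^{2d_i-2+|\gamma_i+\delta_i|}N^{\gamma_i,\delta_i}(d_i).$$
A \textit{real branch} is a tuple $(k'_i,r'_i,\alpha'_i,\beta'_i,\gamma'_i,\delta'_i)$ with $\alpha'_i,\beta'_i$ odd, $\beta'_i\ge e_{k'_i}$ and $r'_i,p'_i\ge0$. Here $d'_i$ and $p'_i$ are computed from the tuple in the same way as $d$ and $p$. We attach to it the number
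$$C_i=(\beta'_i)_{k'_i}\,C^{\alpha'_i,\beta'_i,\gamma'_i,\delta'_i}(d'_i,r'_i).$$

Fix a type $(\alpha,\beta,\gamma,\delta)$ of degree $d$ with $\alpha,\beta$ odd, and fix $r\ge0$ with $p\ge0$. Let $\mathcal S(r^*,\beta^*)$ be the set of multisets $s$, made of any number $l\ge0$ of complex branches and any number $m\ge0$ of real branches, such that
\begin{gather*}
2\sum d_i+\sum d'_i=d-1,\qquad \sum r_i+\sum r'_i=r^*,\\
\sum\alpha'_i\le\alpha,\qquad \sum(\beta'_i-e_{k'_i})=\beta^*,\\
\sum\gamma_i+\sum\gamma'_i\le\gamma,\qquad \sum(\delta_i-e_{k_i})+\sum\delta'_i=\delta.
\end{gather*}
The four equalities give
\begin{equation}\label{sump}
\sum p'_i=2d-2+|\beta^*+2\delta|-2r^*.
\end{equation}
So if $p=0$ and $s\in\mathcal S(r-1,\beta)$, then $p'_j=1$ for a unique index $j=j(s)$, and the other $p'_i$ vanish.

An element $s$ of the set $\widetilde{\mathcal S}$ is a multiset of $l\ge0$ complex branches together with one tuple $(k'_1,r'_1,\gamma'_1,\delta'_1)$, where $r'_1\ge0$ and $\delta'_1\ge e_{k'_1}$, such that
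\begin{gather*}
2\sum d_i+d'_1=d-2,\qquad \sum r_i+r'_1=r-1,\\
\sum\gamma_i+\gamma'_1\le\gamma,\qquad \sum(\delta_i-e_{k_i})+\delta'_1-e_{k'_1}=\delta.
\end{gather*}
Here $d'_1$ is the degree of $(\alpha,\beta,\gamma'_1,\delta'_1)$, and we set $m=1$, $\alpha'_1=\alpha$ and $r^*=r-1$.

In both cases, let $\sigma(s)$ be the product of the factorials of the multiplicities in the multiset, and let
$$\Theta(s)=\binom{r^*}{r_1,\ldots,r_l,r'_1,\ldots,r'_m}\binom{\alpha}{\alpha'_1,\ldots,\alpha'_m}\binom{\gamma}{\gamma_1,\ldots,\gamma_l,\gamma'_1,\ldots,\gamma'_m}\prod_{i=1}^lN_i.$$

\begin{thm}[Arroyo, Brugall\'e, L\'opez de Medrano]\label{main}
The numbers $C=C^{\alpha,\beta,\gamma,\delta}(d,r)$ with $\alpha,\beta$ odd are determined by $C^{e_1,0,0,0}(1,0)=C^{0,e_1,0,0}(1,1)=1$ and the following relations. If $p>0$, then
\begin{equation}\label{rec1}
C=\sum_{k\,:\,\beta\ge e_k}C^{\alpha+e_k,\beta-e_k,\gamma,\delta}(d,r)
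+\sum_{s\in\mathcal S(r,\beta)}\frac{\Theta(s)}{\sigma(s)}\binom{p-1}{p'_1,\ldots,p'_m}\prod_{i=1}^mC_i.
\end{equation}
If $p=0$, then
\begin{equation}\label{rec2}
\begin{aligned}
C={}&\sum_{k\,:\,\delta\ge e_k}k\,C^{\alpha,\beta,\gamma+e_k,\delta-e_k}(d,r-1)\\
&+\sum_{k\,:\,\beta\ge e_k}\ \sum_{s\in\mathcal S(r-1,\beta-e_k)}k\,\frac{\Theta(s)}{\sigma(s)}\prod_{i=1}^mC_i\\
&+\sum_{s\in\mathcal S(r-1,\beta)}\frac{\Theta(s)}{\sigma(s)}\,k'_j\,C^{\alpha'_j+e_{k'_j},\beta'_j-e_{k'_j},\gamma'_j,\delta'_j}(d'_j,r'_j)\prod_{i\ne j}C_i\\
&-\sum_{s\in\widetilde{\mathcal S}}\frac{\Theta(s)}{\sigma(s)}\,2^{|\gamma-\gamma'_1-\sum\gamma_i|+l+1}\,(\delta'_1)_{k'_1}\,k'_1\,C^{\alpha,\beta,\gamma'_1,\delta'_1}(d'_1,r'_1).
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 5.2]{ABL} multisets are written as sorted lists, and our $\sigma(s)$ is written $\sigma(s)\sigma'(s)$. The set $\mathcal E(s)$ used there is $\{j(s)\}$ by \eqref{sump}, and $\sigma'(s,j)=\sigma'(s)$. The one difference of substance is the summand $l$ in the exponent of $2$ in the last line, for which see section \ref{factor}.
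\end{rem}

\subsection{Generating series}
Take variables $x_k,y_k$ for odd $k\ge1$, variables $u_k,v_k$ for all $k\ge1$, and two more variables $t_1,t_2$. Put
$$M(\alpha,\beta,\gamma,\delta;p,r)=\frac{x^\alpha}{\alpha!}\,y^\beta\,\frac{u^\gamma}{\gamma!}\,v^\delta\,\frac{t_1^p}{p!}\,\frac{t_2^r}{r!},$$
and collect the numbers $C$ and $N$ in the series
\begin{align*}
F&=\sum C^{\alpha,\beta,\gamma,\delta}(d,r)\,M(\alpha,\beta,\gamma,\delta;p,r),\\
G&=\sum(-1)^d\,2^{2d-2+|\gamma+\delta|}N^{\gamma,\delta}(d)\,M(0,0,\gamma,\delta;0,2d-1+|\delta|).
\end{align*}
With further variables $z$ and $\bar x_k,\bar y_k,\bar u_k,\bar v_k$, let
\begin{gather*}
A=\sum_{k\text{ odd}}(x_kz^k+\bar y_kz^{-k}),\qquad
E=\sum_{k\text{ odd}}k\,(y_kz^k+\bar x_kz^{-k}),\\
B=\sum_{k\ge1}(u_kz^{2k}+k\bar v_kz^{-2k}).
\end{gather*}
We shall obtain \eqref{rec1} and \eqref{rec2} as the coefficients of the following two equations.

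\begin{thm}\label{pde}
After the substitution $\bar x_k=\partial_{x_k}F$, $\bar y_k=\partial_{y_k}F$, $\bar v_k=\partial_{v_k}G$, one has
\begin{equation}\label{pde1}
\partial_{t_1}F=\sum_ky_k\,\partial_{x_k}F+[z]\,e^{A+B}
\end{equation}
and, at $t_1=0$,
\begin{equation}\label{pde2}
\partial_{t_2}F=\sum_kkv_k\,\partial_{u_k}F+[z]\,Ee^{A+B}-[z^2]\Big(2e^{2B}\sum_kkz^{-2k}\partial_{v_k}F\Big).
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Ordered trees}
Consider a set of variables $c$, called \textit{colours}, and two power series $H_1,H_2$ over a $\QQ$-algebra in the variables $c$ and $\bar c$. A \textit{$(p,r)$-tree} is a tree $T$ with legs, on the vertex set $\{1,\ldots,p+r\}$, whose edges point towards their larger vertex. Its edges and legs are coloured, and its $\ell_c$ legs of colour $c$ are numbered from $1$ to $\ell_c$. The first $p$ vertices are said to be of kind $1$, and the last $r$ of kind $2$.

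Suppose that a vertex of kind $i$ has $a_c$ incoming edges or legs and $b_c$ outgoing edges of colour $c$. Its \textit{value} is the coefficient of $\prod_cc^{a_c}\bar c^{\,b_c}/(a_c!\,b_c!)$ in $H_i$. Let $h(T)$ be the product of the values of the vertices, and let
$$\Phi=\sum_Th(T)\,\frac{t_1^p}{p!}\,\frac{t_2^r}{r!}\prod_c\frac{c^{\ell_c}}{\ell_c!}.$$
We assume that each monomial comes from finitely many trees with $h(T)\ne0$.

\begin{lem}\label{tree}
After the substitution $\bar c=\partial_c\Phi$, one has $\partial_{t_1}\Phi=H_1$, and $\partial_{t_2}\Phi=H_2$ at $t_1=0$.
\end{lem}

\begin{proof}
The left-hand sides enumerate the trees whose vertex $1$ is of kind $1$, respectively $2$, this vertex not being counted. No edge enters vertex $1$. Deleting it leaves a set of $a_c$ loose legs of each colour $c$, and a set of $b_c$ trees with one extra, unnumbered leg of colour $c$. Trees with such an extra leg are enumerated by $\partial_c\Phi$. The remaining vertices keep their values. The vertices of each kind and the leg numbers of each colour can be shared among the pieces in any way, and the pieces determine $T$. By the product rule for exponential generating series, the trees with given $(a_c,b_c)_c$ at vertex $1$ therefore contribute the value of this vertex times $\prod_cc^{a_c}(\partial_c\Phi)^{b_c}/(a_c!\,b_c!)$. The sum of these contributions is $H_i$.
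\end{proof}

\subsection{Folding}
From now on the colours are $x_k,y_k,u_k,v_k$. We take for $H_1$ the sum of the first two terms in the table below, and for $H_2$ the sum of the last three. The right column is explained in the next proof.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
&\text{term}&\text{block}\\ \hline
H_1&\sum y_k\bar x_k&\text{a real bead}\\
&[z]\,e^{A+B}&\text{a real floor}\\ \hline
H_2&[z]\,Ee^{A+B}&\text{a real floor and a real bead just below or above it}\\
&\sum kv_k\bar u_k&\text{two imaginary beads}\\
&-[z^2]\,e^{2B}&\text{two imaginary floors}
\end{array}
$$
Give degree $k$ to $x_k,y_k$ and degree $2k$ to $u_k,v_k$. If $h(T)\ne0$, no vertex emits a larger total degree than it receives. So the degrees of the edges are bounded by the total degree of the legs, and the finiteness assumption holds.

Two terms of the same $H_i$ have no monomial in common. Hence, if $h(T)\neq0$, each vertex of $T$ belongs to exactly one row. The vertices of the first three rows and the edges of colours $x_k,y_k$ form a subgraph $T_\RR$ of $T$, its \textit{real part}.

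\begin{lem}\label{fold}
The trees with $\chi(T_\RR)=1$ contribute $F$ to $\Phi$, and those with $\chi(T_\RR)=0$ contribute $G$.
\end{lem}

\begin{proof}
Let $\D$ be a marked floor diagram with $\mu^\RR_r(\D)\ne0$. Move the label of each labelled edge to a new vertex in its middle, a \textit{bead}. Erase the sources, so that the edges leaving them become legs; a leg keeps the label of its source, if there is one. Call \textit{arcs} the edges and legs of the resulting tree. Colour a real arc of weight $k$ with $x_k$ if it points to a floor and with $y_k$ if it points to a bead. For imaginary arcs use $u_k$ and $v_k$ in the same way.

The labels group the floors and beads into $p+r$ consecutive \textit{blocks}, namely $p$ singletons followed by $r$ pairs. To \textit{fold} $\D$, take the quotient by $\rho$ and contract each arc joining two vertices of one block. This gives a coloured graph $T$ on $\{1,\ldots,p+r\}$ whose edges point towards their larger vertex. It has $(\alpha)_k,(\beta)_k,(\gamma)_k,(\delta)_k$ legs of colours $x_k,y_k,u_k,v_k$. Those of colours $x_k,u_k$ are numbered in the order of their labels. The others lie at distinct vertices, so they have $\beta!\,\delta!$ different numberings.

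By Definition \ref{real}, the possible blocks are those of the table. The colours which can surround a block are exactly those given by the monomials of its term. Indeed a bead lies between two arcs of equal weight, a floor receives colours $x_k,u_k$ and emits colours $y_k,v_k$, and the exponent of $z$ is the total divergence of the block.

Conversely, a tree $T$ with $h(T)\ne0$ can be \textit{unfolded}. Replace each vertex by its labelled block, each edge or leg of colour $x_k,y_k$ by one arc, and each one of colour $u_k,v_k$ by two arcs exchanged by $\rho$. These two arcs are told apart by their own labels or by those of their beads. The only choice arises where they meet two imaginary floors: one must decide which arc goes to which floor. So $T$ has exactly $2^\kappa$ unfoldings, where $\kappa$ is the number of edges and legs at vertices of the last row. They meet all the requirements for an $r$-real marked floor diagram of nonzero multiplicity, except that they need not be trees.

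Whether we fold or unfold, counting vertices and edges gives
$$\chi(\D)=2\chi(T)-\chi(T_\RR).$$
If $\D$ is a tree, then $T$ is connected and $T_\RR$ is a forest. So $\chi(T)\le1$ and $\chi(T_\RR)\ge0$, which forces $\chi(T)=\chi(T_\RR)=1$. If on the other hand $T$ and $T_\RR$ are trees, then $\chi(\D)=1$. Moreover $\D$ is then connected, since every path from a vertex of $T$ to $T_\RR$ lifts, and the preimage of $T_\RR$ is connected. Thus the diagrams counted by $F$ are exactly the unfoldings of the trees with $h(T)\neq0$ and $\chi(T_\RR)=1$.

Now read $h(T)$ from the table. It is $2^\kappa$, times $-1$ for each pair of imaginary floors, times $k$ for each block of two labels containing a bead of weight $k$, times $k$ for each edge of colour $v_k$. Two conjugate edges of $\D$ of weight $k$ thus receive $k^2$ if they are bounded, and $k$ if they are free ends. So $h(T)=2^\kappa\mu^\RR_r(\D)$ for each of the $2^\kappa$ unfoldings $\D$. The sum of $h(T)$ over the trees with $\chi(T_\RR)=1$ and given $p$, $r$ and legs is therefore $\beta!\,\delta!\,C^{\alpha,\beta,\gamma,\delta}(d,r)$. This proves the first claim.

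If $\chi(T_\RR)=0$, only the last two rows occur. Reading their vertices as single beads and single floors, we see that $T$ is itself an arbitrary marked floor diagram of type $(\gamma,\delta,0,0)$, with numbered free ends. If it has $d$ floors, it has $2d-1+|\delta|$ vertices and $\kappa=2(d-1)+|\gamma+\delta|$. The same reading of the table gives $h(T)=(-1)^d2^\kappa\mu^\CC(T)$, which proves the second claim.
\end{proof}

\begin{exa}
Let $d=3$ and $r=4$. Take a floor labelled $4$, with three free ends labelled $1,2,3$, joined by edges labelled $5,6$ to floors labelled $7,8$. There are two such diagrams of type $(0,e_1,0,e_1)$, each of multiplicity $-1$. Both fold onto the path $1\to2\to3\to4$ with edge colours $u_1,v_1,u_1$, a leg $v_1$ at vertex $1$ and a leg $y_1$ at vertex $2$. The values of its vertices are $1,1,1,-2$.
\end{exa}

\subsection{The first order term}
We prove Theorem \ref{pde}. Multiply the first three terms of the table by a new variable $\eps$, and replace $\bar x_k,\bar y_k$ by $\bar x_k/\eps,\bar y_k/\eps$. This multiplies $h(T)$ by $\eps^{\chi(T_\RR)}$, so by Lemma \ref{fold}
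$$\Phi=G+\eps F+O(\eps^2).$$
Since $G$ involves neither $x_k$ nor $y_k$, we have $\partial_{x_k}\Phi/\eps=\partial_{x_k}F+O(\eps)$, and likewise for $y_k$. Take the coefficient of $\eps$ in Lemma \ref{tree}. The first three terms of the table contribute themselves, with the substitution of Theorem \ref{pde}. By the chain rule, the last two contribute the first and the last term of \eqref{pde2}. This gives \eqref{pde1} and \eqref{pde2}. \qed

\subsection{Coefficients}
It remains to read off Theorem \ref{main}. After the substitution, the series $A+B$ consists of the terms $x_kz^k$ and $u_kz^{2k}$, and of one term
$$C_i\,z^{-k'_i}M(\alpha'_i,\beta'_i-e_{k'_i},\gamma'_i,\delta'_i;p'_i,r'_i)
\quad\text{or}\quad
N_i\,z^{-2k_i}M(0,0,\gamma_i,\delta_i-e_{k_i};0,r_i)$$
for each real or complex branch. So $e^{A+B}$ is a sum, over multisets $s$ of branches and over $\alpha_0,\gamma_0$, of the product of the terms of $s$ with
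$$\frac1{\sigma(s)}\,\frac{x^{\alpha_0}}{\alpha_0!}\,\frac{u^{\gamma_0}}{\gamma_0!}\,z^{I\alpha_0+2I\gamma_0}.$$
Multiplying monomials $M$ adds their indices, and produces multinomial coefficients in $\alpha,\gamma,p,r$ and none in $\beta,\delta$. In a product of degree $d$ in the colours, the exponent of $z$ is $d-2\sum d_i-\sum d'_i$. Extracting $[z]$ and a given monomial thus imposes the conditions defining $\mathcal S$; the condition on the exponent of $t_1$ is automatic by \eqref{sump}. Hence the coefficient of $M(\alpha,\beta,\gamma,\delta;p-1,r)$ in \eqref{pde1} is \eqref{rec1}.

Now let $p=0$ and take the coefficient of $M(\alpha,\beta,\gamma,\delta;0,r-1)$ in \eqref{pde2}. The first term gives the first line of \eqref{rec2}, and the terms $ky_kz^k$ of $E$ give the second. At $t_1=0$, the rest of $E$ has one term
$$k'_j\,C^{\alpha'_j+e_{k'_j},\beta'_j-e_{k'_j},\gamma'_j,\delta'_j}(d'_j,r'_j)\,z^{-k'_j}M(\alpha'_j,\beta'_j-e_{k'_j},\gamma'_j,\delta'_j;0,r'_j)$$
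for each real branch with $p'_j=1$. Adding this branch to a multiset in which all $p'_i$ vanish does not change $\sigma$, so we get the third line. In the last term of \eqref{pde2}, the series $\sum kz^{-2k}\partial_{v_k}F$ contributes through its terms
$$(\delta'_1)_{k'_1}\,k'_1\,C^{\alpha,\beta,\gamma'_1,\delta'_1}(d'_1,r'_1)\,z^{-2k'_1}M(\alpha,\beta,\gamma'_1,\delta'_1-e_{k'_1};0,r'_1).$$
The series $2e^{2B}$ expands like $e^B$, with the extra factor $2^{|\gamma_0|+l+1}$. Extracting $[z^2]$ gives the sum over $\widetilde{\mathcal S}$ in the fourth line.

Finally, every number $C$ on the right of \eqref{rec1} or \eqref{rec2} has a smaller value of $p+r$ than the one on the left. The two cases with $p+r=1$ are the initial values, and each of them counts one diagram of multiplicity $1$. \qed

\section{Further remarks}\label{remarks}

\subsection{The Caporaso--Harris formula}
The coefficient of $\eps^0$ in Lemma \ref{tree} is
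$$\partial_{t_2}G=\sum_kkv_k\,\partial_{u_k}G-[z^2]\,e^{2B}.$$
When we compare coefficients, the factor $(-1)^d2^{2d-2+|\gamma+\delta|}$ cancels, and the Caporaso--Harris formula for rational curves remains. The identification of $\sum\mu^\CC$ with $N^{\gamma,\delta}(d)$ could therefore be taken from \cite{CH} instead of Theorem \ref{corr}. One also sees that the first and last lines of \eqref{rec2} form the linearization of the Caporaso--Harris formula.

\subsection{The factor $2^l$}\label{factor}
The last sum in \cite[Theorem 5.2]{ABL} has the exponent $|\gamma-\gamma'_1-\sum\gamma_i|+1$. This appears to be a misprint: step (9) of \cite[Section 6.2.4]{ABL} makes $2^{2d_i-1+|\gamma_i+\delta_i|}$ choices for each complex branch, which is twice the power of $2$ included in $\Theta(s)$. Let us check that the correction is needed.

If $p=0$, the real floors and the real beads are matched by the blocks. The real part of the diagram is a tree, so it has $|\beta|-1$ more beads than floors. Hence $C^{\alpha,\beta,\gamma,\delta}(d,r)=0$ unless $|\beta|=1$. By Theorem \ref{corr} and the values listed in \cite[Section 7.3]{ABL},
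$$C^{0,e_1,0,e_1}(3,4)=W_2(3,4)=0,\qquad C^{0,e_1,0,2e_1}(5,7)=W_2(5,7)=64.$$
These values are not affected by the correction, since $l\ge1$ in $\widetilde{\mathcal S}$ forces $d\ge6$.

Now take the type $(0,e_1,e_3,e_1)$, with $d=9$ and $r=10$. The set $\widetilde{\mathcal S}$ has exactly two elements with $l\ge1$. Both have $l=k_1=k'_1=1$ and $\gamma_1=\gamma'_1=0$, and $(\delta_1,\delta'_1)$ is $(2e_1,e_1)$ or $(e_1,2e_1)$. The first contributes a multiple of $C^{0,e_1,0,e_1}(3,4)=0$. The second has $\Theta(s)=-2\binom92=-72$, and contributes
$$72\cdot2^3\cdot2\cdot64=73728.$$
Without the factor $2^l$, the right-hand side of \eqref{rec2} would thus fall short of $C^{0,e_1,e_3,e_1}(9,10)$ by $36864$.

\end{document}
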